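\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{An Asymptotically Sharp Tverberg Theorem for Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a multigraph on $d+2$ vertices with $b$ edge-disjoint spanning trees, and suppose that $G$ is planar or, more generally, excludes a fixed minor. We prove that every continuous map from the complex of forests of $G$ to $\R^d$ takes a common value on $(1-o(1))b$ edge-disjoint forests. The error term does not depend on $d$, and the constant $1$ is best possible. The proof extends the optimal colourful Tverberg theorem to linear matroids in characteristic $p$ for which a certain permanent is nonzero.
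\end{abstract}

\section{Introduction}

By Tverberg's theorem \cite{Tv}, any $n$ points in $\R^d$ can be divided into $\lceil n/(d+1)\rceil$ sets whose convex hulls share a point. It is natural to ask how much is lost when the sets must be faces of a given simplicial complex $X$. Write $TT(X,d)$ for the largest $t$ such that every continuous $f:X\to\R^d$ takes a common value on $t$ pairwise disjoint faces. If $X$ has $n$ vertices, a generic affine map shows that
\begin{equation}\label{upper}
TT(X,d)\le \left\lceil \frac{n}{d+1}\right\rceil .
\end{equation}
For the simplex, equality holds when the right hand side is a prime \cite{BSS} or a prime power \cite{Oz}, and may fail otherwise \cite{MW,Fr}.

The best studied restriction is the colourful one, where $X$ is the join of $d+1$ sets of $b$ points each. B\'ar\'any and Larman \cite{BL} conjectured that affine maps of this complex always admit $b$ parts. \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} obtained about $b/2$ parts. Blagojevi\'c, Matschke and Ziegler \cite{BMZ} proved that $TT(X,d)=b$ when $b+1$ is prime, and Sober\'on \cite{So} recently did the same for prime $b$. In particular $TT(X,d)=(1-o(1))b$ as $b\to\infty$, uniformly in $d$.

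B\'ar\'any, Kalai and Meshulam \cite{BKM} placed these results in the setting of matroids, viewed as complexes of independent sets. They showed that a matroid $M$ of rank $d+1$ with $b$ disjoint bases satisfies $TT(M,d)\ge\sqrt b/4$. Their argument rests on the connectivity of deleted joins. Blagojevi\'c, Haase and Ziegler \cite{BHZ} extended the bound to other ranks, and disproved a stronger connectivity statement proposed in \cite{BKM}. The colourful case suggests asking for which matroids $\sqrt b/4$ can be replaced by $(1-o(1))b$.

We consider this question for graphic matroids. Our graphs have no loops but may have parallel edges, and $M(G)$ is the complex of forests on the edge set of $G$. The colourful complex is $M(G)$ for a tree in which every edge is repeated $b$ times. Our main result replaces trees by an arbitrary proper minor-closed class.

\begin{theorem}\label{main}
For every $h$ and $\epsilon>0$ there is a $b_0=b_0(h,\epsilon)$ with the following property. Let $G$ be a graph on $k+1$ vertices with no $K_h$ minor and with $b\ge b_0$ edge-disjoint spanning trees. Then for all $1\le d\le k-1$
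$$TT(M(G),d)\ \ge\ (1-\epsilon)\,\frac{bk}{d+1}~.$$
In particular, if $M(G)$ has rank $d+1$ then $TT(M(G),d)\ge(1-\epsilon)b$.
\end{theorem}

When $G$ is the union of the $b$ trees, this matches (\ref{upper}). Thus, asymptotically, it costs nothing to require that the parts be forests. The theorem cannot be obtained by locating a colourful complex inside $M(G)$. By repeated use of a theorem of B\'erczi and Schwarcz \cite{BS}, such a subcomplex of full rank has a colour class consisting of parallel edges. In a large planar triangulation with equal multiplicities, that class has only about $b/3$ elements.

The topological part of the proof applies to any complex. For a field $\F$ of characteristic $p$ let
$$R_k=\F[x_1,\dots,x_k]/(x_1^p,\dots,x_k^p),$$
and identify a vector of $\F^k$ with the corresponding linear form in $R_k$. Let $X$ be a complex on a finite set $V$. A family of vectors $(a_v)_{v\in V}$ in $\F^k$ is {\it subordinate} to $X$ if every subset of $V$ whose vectors are linearly independent is a face of $X$. For example, a representation of a matroid is subordinate to that matroid.

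\begin{theorem}\label{crit}
Let $p$ be an odd prime and let $(a_v)_{v\in V}$ be subordinate to $X$. If some $S\subset V$ of size $(p-1)(d+1)$ satisfies $\prod_{v\in S}a_v\ne0$ in $R_k$, then $TT(X,d)\ge p-1$.
\end{theorem}

Taking $p-1$ copies of each unit vector of $\F^{d+1}$ recovers the result of \cite{BMZ} quoted above. The hypothesis of Theorem \ref{crit} is the permanent condition introduced by Alon, Linial and Meshulam \cite{ALM} in the study of additive bases. We verify it with the optimal constant only for graphs that exclude a minor. We do not settle the question for all graphs or for general matroids, and our proof gives no explicit value of $b_0$.

Section \ref{s:prod} constructs long nonzero products for graphs with an excluded minor. Section \ref{s:tv} proves Theorem \ref{crit} by a degree computation and deduces Theorem \ref{main}.

\section{Nonzero Products of Linear Forms}\label{s:prod}

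In this section $\F=\F_p$. For a graph $G$, let $\nu_p(G)$ be the largest size of an edge set $S$ such that $\prod_{e\in S}a_e\neq0$ in $R_k$, for some $k$ and some family in $\F^k$ subordinate to $M(G)$. Every subset of such an $S$ also has a nonzero product.

For a nonempty vertex set $U$, let $G[U]$ be the induced subgraph and $e(U)$ its number of edges. Let $G/U$ be obtained by deleting these edges and identifying $U$ to one vertex. The union of a forest of $G[U]$ and a forest of $G/U$ is a forest of $G$. Subordinate families for $G[U]$ and $G/U$, written in disjoint sets of variables, therefore form a subordinate family for $G$. As $R_{k+k'}=R_k\otimes R_{k'}$, we get
\begin{equation}\label{super}
\nu_p(G)\ge\nu_p(G[U])+\nu_p(G/U).
\end{equation}
We will use (\ref{super}) to reduce the problem to graphs with boundedly many vertices.

For those graphs we need two facts from singularity theory. Let $g\in\Z[x_1,\dots,x_\ell]$ be nonzero with $g(0)=0$, and let $\mu_g(p)$ be the largest $s$ such that $g^s\ne0$ in $R_\ell$. The first fact is that, as $p\to\infty$, the ratio $\mu_g(p)/p$ tends to the log canonical threshold of $g$ at the origin. See Proposition 1.9 and Theorem 3.4 in \cite{MTW}, which rest on the work of Hara and Yoshida \cite{HY}. The second concerns the case where $g$ is a product of linear forms, with repetitions allowed. The threshold is then the minimum of $\operatorname{codim}(W)/m(W)$, where $W$ runs over the intersections of one or more of the corresponding hyperplanes, and $m(W)$ is the number of factors that vanish on $W$ \cite{Mu,Te}. A basis has at most $\operatorname{codim}(W)$ members that vanish on $W$, so the two facts give the following.

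\begin{theorem}[\cite{HY,MTW,Mu,Te}]\label{fpt}
Let $g$ be the product of $D\ell$ integral linear forms in $\ell$ variables, which can be split into $D$ bases over $\mathbb Q$. Then $\liminf_{p\to\infty}\mu_g(p)/p\ge 1/D$.
\end{theorem}

\begin{claim}\label{small}
For every $L\ge2$ and $0<\delta<1$ there is a $p_0$ such that the following holds for all primes $p\ge p_0$. Let $H$ be a graph on $\ell+1$ vertices, $1\le\ell<L$, with $c$ edge-disjoint spanning trees.
\begin{enumerate}
\item[a)] If $c\le(1-\delta)p$ then $\nu_p(H)\ge c\ell$.
\item[b)] If $c\ge(1+\delta)p$ then $\nu_p(H)\ge(p-1)\ell$.
\end{enumerate}
\end{claim}

\noindent{\bf Proof:}
Number the vertices $0,\dots,\ell$, put $x_0=0$, and give an edge with ends $i<j$ the form $x_i-x_j$. This represents $M(H)$ over every field. For a spanning tree $T$ of the complete graph on these vertices, let $g_T$ be the product of the forms of its edges. There are at most $L^L$ such trees.

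\smallskip\noindent
a) The product of the forms of all edges in the $c$ given trees is $P=\prod_T g_T^{c_T}$, where $\sum_T c_T=c$. We show that $P\ne0$ in $R_\ell$. Set
$$D=\left\lceil\frac{4L^L}{\delta}\right\rceil,\qquad q=\left\lfloor\frac{(1-\delta/2)p}{D}\right\rfloor .$$
For large $p$ we have $q\ge(1-3\delta/4)p/D$, and therefore
$$\sum_T\left\lceil\frac{c_T}{q}\right\rceil\ \le\ \frac{1-\delta}{1-3\delta/4}\,D+L^L\ \le\ \Big(1-\frac\delta4\Big)D+\frac\delta4D\ =\ D.$$
Hence $P$ divides $g^q$, where $g$ is a product of $D$ of the polynomials $g_T$. Given $L$ and $\delta$, there are only finitely many possibilities for $g$. By Theorem \ref{fpt}, all of them satisfy $\mu_g(p)\ge q$ once $p$ is large. So $P\neq 0$.

\smallskip\noindent
b) Apply the argument of a), with $\delta/L$ in place of $\delta$, to $c'=\lfloor(1-\delta/L)p\rfloor$ of the trees. This gives a nonzero product $P$ of degree $c'\ell\le(p-1)\ell$. Suppose $\deg P<(p-1)\ell$. A monomial of $P$ then has degree less than $p-1$ in some $x_i$, so $x_iP\ne0$. The forms of a spanning tree span all linear forms, so every spanning tree has an edge $e$ with $a_eP\ne0$. We can thus lengthen the product one factor at a time, taking each new factor from a tree that has not yet been used. The number of steps needed to reach degree $(p-1)\ell$ is
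$$(p-1-c')\ell\le\delta p\le c-c',$$
so there are enough trees. \hfill$\Box$

\medskip
To find small subgraphs with many spanning trees we use a theorem of DeVos, Ding, Oporowski, Sanders, Reed, Seymour and Vertigan.

\begin{theorem}[\cite{DD}]\label{tw}
For all $h$ and $j\ge2$ there is a $w$ such that the edges of any simple graph with no $K_h$ minor can be partitioned into $j$ sets, the removal of any one of which leaves a graph of tree-width at most $w$.
\end{theorem}

\begin{claim}\label{dense}
For every $h$ and $0<\delta<1$ there is an $L$ with the following property. Let $G$ be a graph with $N\ge2$ vertices, at least $b(N-1)$ edges and no $K_h$ minor, and suppose that $c=\lfloor(1-\delta)b\rfloor\ge1$. Then $G[U]$ has $c$ edge-disjoint spanning trees for some $U$ with $2\le|U|\le L$.
\end{claim}

\noindent{\bf Proof:}
It suffices to find a set with $2\le|U|\le L$ and $e(U)\ge c(|U|-1)$. Indeed, take a minimal such set. Any partition of it into $s\ge2$ parts has at least $c(|U|-1)-c(|U|-s)=c(s-1)$ crossing edges. The theorem of Tutte and Nash-Williams \cite{Tu,NW} then supplies the trees.

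Apply Theorem \ref{tw} with $j=\lceil2/\delta\rceil$ to the simple graph underlying $G$, and delete the part that carries the fewest edges of $G$. What remains is a spanning subgraph $G'$ of tree-width at most $w$, with at least $(1-\delta/2)b(N-1)$ edges. Fix an integer $m\ge\max\{2,2w/\delta\}$ and let $L=2m+2w+1$.

We first note that a graph of tree-width at most $w$ on more than $L$ vertices has a vertex set $A$, with $m\le|A|\le2m+w$, that has at most $w+1$ neighbours outside itself. To see this, root a tree decomposition whose bags $B_t$ have size at most $w+1$. Let $A_t$ consist of the vertices that occur in a bag below $t$ but not in $B_t$. Choose $t$ with $|A_t|\ge m$ as far from the root as possible; the root itself satisfies this inequality. As $t'$ runs over the children of $t$, the sets $(A_{t'}\cup B_{t'})\setminus B_t$ partition $A_t$. Each of them has at most $m+w$ elements, and has all its outside neighbours in $B_t$. A minimal union of these sets with at least $m$ elements is the required $A$.

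Now assume that $e(U)<c(|U|-1)$ whenever $2\le|U|\le L$. Starting from $G'$, delete sets $A$ as above until at most $L$ vertices remain. A set $A$ together with its neighbours has at most $L$ vertices, so each step removes fewer than
$$c(|A|+w)\le c(1+\delta/2)|A|$$
edges. The process ends with $N'\ge1$ vertices and at most $c(N'-1)$ edges, and this bound is strict if $N'\ge2$. Summing up, $G'$ has fewer than
$$c(1+\delta/2)(N-1)\le(1-\delta/2)b(N-1)$$
edges, a contradiction. \hfill$\Box$

\medskip
Suppose that $G$ has $k+1$ vertices, no $K_h$ minor and $b$ edge-disjoint spanning trees, and let $U$ be given by Claim \ref{dense}. Since $G[U]$ is connected, $G/U$ is a minor of $G$. It again has $b$ edge-disjoint spanning trees, so we may repeat the contraction until one vertex is left. The contracted subgraphs have at most $L$ vertices each, and their ranks add up to $k$. Claim \ref{small} and (\ref{super}) now yield:

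\begin{corollary}\label{nu}
For every $h$ and $0<\delta<1$ there is a $p_0$ such that the following holds for all primes $p\ge p_0$. Let $G$ have $k+1$ vertices, no $K_h$ minor and $b$ edge-disjoint spanning trees, and let $c=\lfloor(1-\delta)b\rfloor\ge1$.
\begin{enumerate}
\item[a)] If $c\le(1-\delta)p$ then $\nu_p(G)\ge ck$.
\item[b)] If $c\ge(1+\delta)p$ then $\nu_p(G)\ge(p-1)k$.
\end{enumerate}
\end{corollary}

\noindent
The excluded minor is used only in Claim \ref{dense}, which leads us to propose:

\begin{conjecture}\label{conj}
Regular matroids $M$ of rank $d+1$ with $b$ disjoint bases satisfy $TT(M,d)\ge(1-o(1))b$ as $b\to\infty$, uniformly in $d$.
\end{conjecture}

\noindent{\bf Remark:}
Place $(p-1)k$ vectors of $\F^k$ as the columns of a matrix, and stack $p-1$ copies of this matrix. The permanent of the resulting square matrix is $((p-1)!)^k$ times the coefficient of $(x_1\cdots x_k)^{p-1}$ in the product of the vectors. Alon, Linial and Meshulam \cite{ALM} conjectured that the union of any $p$ bases of $\F^k$ contains $(p-1)k$ vectors for which this permanent is nonzero. Regular matroids are representable over every field, so by Theorem \ref{crit} their conjecture implies Conjecture \ref{conj}. Their statement was very recently proved with $2(p-1)$ bases in place of $p$ \cite{AB}. Through Theorem \ref{crit}, this gives $(1/2-o(1))b$ for all regular matroids.

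Our proof of Claim \ref{small}a) does need the bound on $\ell$. For odd $p$ the graph $K_{p+1}$ is a union of $(p+1)/2$ spanning trees, yet the product of its forms is a Vandermonde determinant that vanishes in $R_p$.

\section{A Tverberg Theorem for Forests}\label{s:tv}

We follow the degree approach to the colourful theorem \cite{BMZ,VZ}. The role played there by the fundamental class of a join of chessboard complexes is taken here by a cycle whose coefficients are determinants. The columns of these determinants are the tensors of Sarkaria \cite{Sa} and of B\'ar\'any and Onn \cite{BO}, formed from the vectors $a_v$ rather than from points of $\R^d$.

Let $p$ be an odd prime, let $\F$ have characteristic $p$, and put $n=(p-1)k$. Let $J$ be the join of $n$ copies of the discrete set $\Z_p$. Its vertices are the pairs $(v,j)\in[n]\times\Z_p$, and its faces are the partial colourings of $[n]$ by $\Z_p$. The facet of a colouring $\gamma:[n]\to\Z_p$ is denoted by $[\gamma]$ and is oriented by the order of $[n]$. The group $\Z_p$ acts freely on $J$ by shifting the colours.

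Let $u_1,\dots,u_{p-1}$ be the standard basis of $\Z^{p-1}$, and let $u_0=-(u_1+\dots+u_{p-1})$. We regard these as vectors over $\R$ or over $\F$, as needed. A combination $\sum_j t_ju_j$ vanishes exactly when all the $t_j$ are equal. The shift $u_j\mapsto u_{j+1}$ is an integral linear map of odd order, so its determinant is $1$. It induces an orientation preserving action of $\Z_p$ on $\R^n=\R^k\otimes\R^{p-1}$.

We identify $H_{n-1}(\R^n\setminus\{0\};\F)$ with $\F$ by counting crossings with a ray from the origin, where a linear simplex $[w_1,\dots,w_n]$ is counted with the sign of $\det(w_1,\dots,w_n)$. The following fact is standard.

\begin{claim}\label{inv}
Let $Y$ be an invariant subcomplex of $J$, and let $z\in C_{n-1}(Y;\F)$ be an invariant cycle. Then $\varphi_*[z]\in\F$ is the same for all $\Z_p$-maps $\varphi:Y\to\R^n\setminus\{0\}$.
\end{claim}

\noindent{\bf Proof:}
The action on $Y$ is free and the target is $(n-2)$-connected. After an equivariant homotopy, two such maps $\varphi$ and $\psi$ therefore agree on the $(n-2)$-skeleton. For each $(n-1)$-simplex $\sigma$, the singular chain $\varphi_\#\sigma-\psi_\#\sigma$ is then a cycle. Denote its class by $\theta(\sigma)\in\F$, so that
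$$\varphi_*[z]-\psi_*[z]=\sum_\sigma z_\sigma\theta(\sigma).$$
Both $z_\sigma$ and $\theta(\sigma)$ are constant on orbits, and every orbit has $p$ elements. Hence the sum is zero. \hfill$\Box$

\medskip
For $a=(a_1,\dots,a_n)\in(\F^k)^n$, let $\kappa(a)$ be the coefficient of $(x_1\cdots x_k)^{p-1}$ in the product $a_1\cdots a_n$, and define
$$z_a=\sum_{\gamma:[n]\to\Z_p}\det\big(a_1\otimes u_{\gamma(1)},\dots,a_n\otimes u_{\gamma(n)}\big)\,[\gamma]\ \in\ C_{n-1}(J;\F).$$
Let $Y_a\subset J$ consist of the partial colourings in which the vectors of each colour class are linearly independent.

\begin{claim}\label{deg}
The chain $z_a$ is an invariant cycle of $Y_a$, and every $\Z_p$-map $\varphi:Y_a\to\R^n\setminus\{0\}$ satisfies $\varphi_*[z_a]=(-1)^k\kappa(a)$.
\end{claim}

\noindent{\bf Proof:}
Fix the colours of all elements but one. The $p$ corresponding determinants add up to zero because $\sum_ju_j=0$, so $\partial z_a=0$. Shifting all colours applies a map of determinant $1$ to the columns, so $z_a$ is invariant. A linear dependence among the vectors of one colour is also a dependence among the corresponding columns, so $z_a$ is supported on $Y_a$.

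Let $e_1,\dots,e_k$ be the unit vectors. Call $\pi:[n]\to[k]$ {\it balanced} if each of its fibres has $p-1$ elements. For balanced $\pi$, define $\psi_\pi:J\to\R^n$ by linear extension of
$$(v,j)\mapsto e_{\pi(v)}\otimes u_j .$$
This map is equivariant. It misses the origin, since a face uses at most $p-1$ colours on each fibre, and any $p-1$ of the $u_j$ are independent. By Claim \ref{inv}, the value $\Delta(a)=(\psi_\pi)_*[z_a]$ does not depend on $\pi$, and it equals $\varphi_*[z_a]$ for every $\varphi$ as in the statement.

Both $\Delta$ and $\kappa$ are multilinear in $a_1,\dots,a_n$. It is therefore enough to compare them when $a_v=e_{\pi(v)}$ for some function $\pi:[n]\to[k]$. If $\pi$ is not balanced, one of its fibres has at least $p$ elements. Then $z_a=0$ and $\kappa(a)=0$.

If $\pi$ is balanced then $\kappa(a)=1$. We compute $\Delta(a)$ using this same $\pi$ and the ray through
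$$\xi=\sum_{i=1}^k e_i\otimes(u_1+\dots+u_{p-1}).$$
Suppose that a point of $J$ is mapped to $\lambda\xi$ with $\lambda>0$, and let $t_j$ be the total weight of colour $j$ on one fibre. Then $t_j=t_0+\lambda>0$ for all $j\ne0$. So the fibre is coloured bijectively by $1,\dots,p-1$, and all its weights equal $\lambda$. The preimage of the ray thus consists of the barycentres of $((p-1)!)^k$ facets. Each of these facets $[\gamma]$ crosses the ray with the sign
$$\det\big(e_{\pi(1)}\otimes u_{\gamma(1)},\dots,e_{\pi(n)}\otimes u_{\gamma(n)}\big)=\pm1,$$
which is also its coefficient in $z_a$. Hence $\Delta(a)=((p-1)!)^k=(-1)^k$, by Wilson's theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{crit}:}
The product over $S$ contains a monomial in which all exponents are at most $p-1$. In particular $d+1\le k$. Multiplying by the complementary monomial gives a nonzero multiple of $(x_1\cdots x_k)^{p-1}$. We may therefore adjoin to $S$ a set $Q$ of $(p-1)(k-d-1)$ new elements, each carrying a unit vector, so that the resulting family $a$ has $\kappa(a)\ne0$. Identify $S\cup Q$ with $[n]$, and choose $\pi:Q\to\{d+2,\dots,k\}$ with all fibres of size $p-1$.

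Let $f:X\to\R^d$ be continuous. Consider a point of $Y_a$, with weights $t_v$ and colours $\gamma(v)$. Let $s_j$ be the total weight of the elements of $S$ that have colour $j$. By subordination these elements form a face of $X$. If $s_j>0$, their weights divided by $s_j$ define a point $y_j$ of that face. Put
$$F_j=s_j\,(1,f(y_j))\in\R^{d+1}=\operatorname{span}(e_1,\dots,e_{d+1}),$$
with $F_j=0$ when $s_j=0$. The formula
$$\varphi=\sum_{j\in\Z_p}F_j\otimes u_j+\sum_{v\in Q}t_v\,e_{\pi(v)}\otimes u_{\gamma(v)}$$
defines a continuous $\Z_p$-map from $Y_a$ to $\R^n$.

At some point of $Y_a$ we have
\begin{equation}\label{hit}
\varphi=-\lambda\,e_1\otimes u_0\qquad\text{with }\lambda\ge0 .
\end{equation}
This is clear if $\varphi$ has a zero. Otherwise $\varphi_*[z_a]\ne0$ by Claim \ref{deg}. The complement of a closed ray from the origin is contractible, so the image of $\varphi$ meets every such ray.

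The components of (\ref{hit}) along $e_{d+2},\dots,e_k$ force $t_v=0$ for all $v\in Q$, because each fibre of $\pi$ misses a colour. Hence $\sum_js_j=1$. The remaining components give
$$F_1=\dots=F_{p-1}=F_0+\lambda e_1 .$$
In particular $s_1=\dots=s_{p-1}\ge s_0$, so $s_1>0$. It follows that $f(y_1)=\dots=f(y_{p-1})$, and the points $y_1,\dots,y_{p-1}$ lie in pairwise disjoint faces of $X$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Choose $0<\delta<1$ with $(1-\delta)^7\ge1-\epsilon$, and let $p_0$ be given by Corollary \ref{nu}. Put
$$c=\lfloor(1-\delta)b\rfloor,\qquad r=\frac{ck}{d+1}\ \ge\ c .$$
By the prime number theorem we can choose $b_0$, depending only on $h$ and $\delta$, so that two conditions hold for all $b\ge b_0$. First, $c\ge(1-\delta)^2b$. Second, for every $y\ge(1-\delta)c$ the interval $[(1-\delta)y,y]$ contains a prime larger than $\max\{p_0,2,1/\delta\}$. There are two cases.

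\smallskip\noindent
a) Suppose $c\le(1-\delta)^2r$. Take such a prime $p$ in $[(1-\delta)r,r]$. Then $c\le(1-\delta)p$, and Corollary \ref{nu}a) gives
$$\nu_p(G)\ge ck=r(d+1)\ge(p-1)(d+1).$$

\noindent
b) Suppose $c>(1-\delta)^2r$. Take such a prime $p$ in $[(1-\delta)^2c,(1-\delta)c]$. Then $c\ge(1+\delta)p$, and Corollary \ref{nu}b) gives
$$\nu_p(G)\ge(p-1)k\ge(p-1)(d+1).$$

\noindent
In both cases $p\ge(1-\delta)^4r$, and Theorem \ref{crit} applies to $M(G)$. Therefore
$$TT(M(G),d)\ \ge\ p-1\ \ge\ (1-\delta)^5r\ \ge\ (1-\delta)^7\frac{bk}{d+1}\ \ge\ (1-\epsilon)\frac{bk}{d+1}~.$$
\hfill$\Box$

\end{document}
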